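\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ZZ}{\mathbb{Z}_3}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}

\title{The lower-order term in the sparsity of $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ell(n)$ be the least number of edges of a $3$-flow-critical graph with $n$ vertices.
Dvo\v{r}\'ak and Norin proved that $\ell(n)\ge\tfrac53n$ for $n\ge 6$, and planar examples of Dvo\v{r}\'ak and Feghali
come within $O(\sqrt n)$ of this bound. We improve both estimates, showing that
$$\Omega(n^{1/3})\le \ell(n)-\tfrac53n\le O(n^{2/5}).$$
Thus the lower-order term grows polynomially, but, as Dvo\v{r}\'ak and Norin suspected, more slowly than $\sqrt n$.
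\end{abstract}

Let $G$ be a graph with a fixed orientation. A \emph{flow} in $G$ is a function $\phi:E(G)\to\ZZ$ such that at each vertex,
the incoming and the outgoing edges have the same total value. A connected graph is \emph{$\ZZ$-flow-critical}, or just
\emph{critical}, if it has no nowhere-zero flow, but acquires one whenever an edge is contracted. By the duality of
Tutte~\cite{tutte}, the critical plane graphs are the duals of the plane graphs that are $4$-critical for vertex coloring.

How sparse can a critical graph be? For planar graphs, this is dual to a question of Gr\"unbaum~\cite{grunbaum} on dense
$4$-critical planar graphs, and a theorem of Koester~\cite{koester} shows that about $\tfrac53$ edges per vertex are needed.
Dvo\v{r}\'ak and Feghali found examples attaining this ratio in the limit.

\begin{thm}[Dvo\v{r}\'ak and Feghali~\cite{dvofeg}]\label{thm-df}
There are arbitrarily large critical planar graphs with $n$ vertices and $\tfrac53n+O(\sqrt n)$ edges.
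\end{thm}

Without planarity, Li et al.~\cite{li} obtained the lower bound $\tfrac{8n+2}{5}$ for graphs other than $K_2$ and $K_4$,
and Dvo\v{r}\'ak and Norin then determined the correct leading coefficient.

\begin{thm}[Dvo\v{r}\'ak and Norin~\cite{dvonor}]\label{thm-dn}
Every critical graph with $n$ vertices, other than $K_2$ and $K_4$, has at least $\tfrac53n$ edges.
\end{thm}

See Zhou~\cite{zhou} for recent work on the equality case in the plane, and Jafari~\cite{jafari} for progress on the opposite
problem of dense critical graphs.

Writing $\ell(n)$ for the least number of edges of a critical graph with $n$ vertices, these results leave $\ell(n)-\tfrac53n$
anywhere between $0$ and $O(\sqrt n)$. Dvo\v{r}\'ak and Norin~\cite{dvonor} expected that non-planar graphs can do better
than Theorem~\ref{thm-df}. Our first result limits the possible gain: the difference is at least a power of $n$.

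\begin{thm}\label{thm-lower}
Every critical graph $F\neq K_2,K_4$ with $n$ vertices satisfies
$$|E(F)|\ge \tfrac53n+\tfrac16n^{1/3}-\tfrac23.$$
\end{thm}

Our second result confirms their expectation.

\begin{thm}\label{thm-upper}
For every $n\ge 6$, there is a critical graph with $n$ vertices and at most $\tfrac53n+O(n^{2/5})$ edges.
\end{thm}

The exponents $1/3$ and $2/5$ do not match, and we have not been able to determine the order of $\ell(n)-\tfrac53n$.

The proof of Theorem~\ref{thm-lower} starts from the linear independence lemma of~\cite{dvonor}. That lemma shows that in a
sparse critical graph, the flows satisfying the constraints imposed by the vertices of degree three form a space of small dimension.
We show that cubic polynomials on this space and on its rational counterpart single out the small components
of the subgraph induced by these vertices, and thus there cannot be many such components.

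For Theorem~\ref{thm-upper}, we borrow two ideas from~\cite{dvofeg}: most of the graph consists of square grids, and it suffices to verify
criticality for most of the edges. In a single grid, each row and each column costs a bounded number of edges above $\tfrac53n$,
which explains the term $\sqrt n$. We use $\beta^2$ grids, each with about $\beta$ rows and $\beta^2$ columns, and join their
boundaries by linear circuits which let them share this cost. The result has $\Theta(\beta^5)$ vertices, at total cost $O(\beta^2)$.

\section{Counting the small components}

An edge $e$ of a graph is \emph{essential} if some flow is zero on $e$ and non-zero on all other edges. We need the following known facts.

\begin{obs}[see~\cite{dvonor,li}]\label{obs-essential}
A connected graph without a nowhere-zero flow is critical if and only if all its edges are essential.
\end{obs}

\begin{lem}[Li et al.~\cite{li}]\label{lem-forest}
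A critical graph other than $K_2$ is simple and has minimum degree at least three. Unless it is an odd wheel,
its vertices of degree three induce a forest.
\end{lem}

For a function $f$ on the edges, the \emph{inflow} to a vertex $v$ along an incident edge $e$ is $f(e)$ if $e$ points to $v$,
and $-f(e)$ otherwise. We say that $f$ is \emph{conserved} at $v$ if the inflows to $v$ sum to zero, and that $f$ is \emph{balanced} if
at each vertex of degree three, the three inflows are equal. A flow has equal inflows at each vertex of degree three at which none of them is zero.

In the rest of this section, $F$ is a critical graph which is neither $K_2$ nor a wheel. It has $n$ vertices, $n_3$ of them of degree three,
and $m$ edges. Let $K$ be the space of balanced flows in $F$. Lemmas~12 and~13 of~\cite{dvonor} show that the constraints defining $K$
have rank $n+n_3-1$ and that $m\ge n+n_3$. That is, the following holds.

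\begin{lem}[Dvo\v{r}\'ak and Norin~\cite{dvonor}]\label{lem-dim}
We have $\dim K=m-n-n_3+1\ge 1$.
\end{lem}

Let
$$k=3m-5n,\qquad s=k+1,\qquad x=\sum_{v:\deg v\ge 5}(\deg v-4)=2m-4n+n_3.$$
Lemma~\ref{lem-dim} gives $\dim K+x=s$ and $x\le k$.

Let $K'$ be the rational vector space of balanced functions $E(F)\to\mathbb{Q}$ that are conserved at all vertices of degree four.
Modulo $3$, the same equations define a space from which $K$ is obtained by adding at most $x$ equations, one for each vertex of degree at least five.
Reduction modulo $3$ cannot increase the rank of an integer matrix, and thus
$$\dim K'\le \dim K+x=s.$$

We multiply functions on $E(F)$ pointwise. In a space of dimension at most $s$, the products of two elements span a space of
dimension at most $\binom{s+1}{2}$, and the products of three elements span a space of dimension at most $\binom{s+2}{3}$.

For $i\ge 1$, let $t_i$ be the number of $i$-vertex components of the forest induced by the vertices of degree three.
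Let $t_0$ be the number of edges with no end of degree three.

\begin{lem}\label{lem-t01}
We have $t_0\le\binom{s+1}{2}+1$ and $t_1\le\binom{s+2}{3}$.
\end{lem}
\begin{proof}
If $e$ has no end of degree three, then a flow $\phi_e$ vanishing exactly on $e$ belongs to $K$, and $1-\phi_e^2$ is the indicator function of $e$.
These indicators are linearly independent, giving the first bound.

Let $v$ be an isolated vertex of the forest, and orient its edges $e_1,e_2,e_3$ towards $v$. Let $\phi_i$ be a flow vanishing exactly on $e_i$,
with the signs chosen so that the values of $\phi_1$, $\phi_2$, and $\phi_3$ on $(e_1,e_2,e_3)$ are $(0,1,-1)$, $(-1,0,1)$, and $(1,-1,0)$.
The flows $\phi_1-\phi_2$, $\phi_2-\phi_3$, and $\phi_3-\phi_1$ are equal to $1$ on these three edges, and belong to $K$.
On any other edge, two of the non-zero values $\phi_1,\phi_2,\phi_3$ coincide. Hence, the product of the three differences is the indicator
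of $\{e_1,e_2,e_3\}$. Distinct vertices $v$ give disjoint triples, and the second bound follows.
\end{proof}

For the components with two vertices, we pass to the integers. The \emph{lift} of a flow is the function with values in $\{-1,0,1\}\subset\mathbb{Z}$
congruent to it modulo $3$. If a flow is non-zero on all edges at a vertex of degree four, then its lift is conserved there,
as the total inflow is a multiple of $6$ of absolute value at most $4$.

\begin{lem}\label{lem-t2}
We have $t_2\le 9\binom{s+2}{3}+\binom{s+1}{2}$.
\end{lem}
\begin{proof}
Consider a component $T$ with a single edge $e_0=uv$. Let $e_1,e_2$ be the other edges at $u$, let $e_3,e_4$ be the other edges at $v$, and for $i\ge1$, let $w_i$
be the end of $e_i$ outside $T$. Since $F$ is simple, $w_1\ne w_2$ and $w_3\ne w_4$. Orient these five edges towards $u$ and away from $v$.
Let $f_i$ be the lift of a flow vanishing exactly on $e_i$, and for $i\ge 1$, let $g_i$ be obtained from $f_i$ by changing the value on $e_i$ to $3$.
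After choosing the signs and possibly exchanging $e_3$ with $e_4$, the values on $(e_1,e_2,e_0,e_3,e_4)$ are
\begin{gather*}
f_0:(-1,1,0,-1,1),\qquad g_1:(3,-1,1,1,1),\qquad g_2:(-1,3,1,1,1),\\
g_3:(1,1,1,3,-1),\qquad g_4:(1,1,1,-1,3),
\end{gather*}
and all other values are $\pm1$. The function $f_0$ is conserved at all vertices of degree four, and $g_i$ at all of them except possibly $w_i$. Let
$$p=\tfrac12(g_1+g_2),\qquad q=\tfrac12(g_3+g_4),\qquad \mu=2f_0+(g_1-p)+(g_3-q).$$
On $e_0,\ldots,e_4$ we have $p=q=1$ and $\mu=0$. Hence, all three functions are balanced, and $p$ and $q$ are lifts of elements of $K$.
We say that $T$ is \emph{regular} if $p$ and $q$ are conserved at all vertices of degree four.

Suppose first that $T$ is regular. If $w_1$ has degree four, then $g_1=2p-g_2$ is conserved at $w_1$, and the same argument applies to $g_2$, $g_3$, and $g_4$.
Consequently, $p,q,\mu\in K'$. Let
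$$h_T=\tfrac12\,pq(\mu-2).$$
This function is equal to $-1$ on $e_0,\ldots,e_4$. On any other edge where $pq\neq0$, we have $g_1=p$ and $g_3=q$, and thus $\mu=\pm2$.
Therefore, $h_T$ is integer-valued and it is odd exactly on $e_0,\ldots,e_4$. The functions $h_T$ are thus linearly independent modulo $2$,
and so also over $\mathbb{Q}$. They lie in the span of the products of two or three elements of $K'$. It follows that at most
$\binom{s+2}{3}+\binom{s+1}{2}$ components are regular.

For $\phi\in K$ and a vertex $w$ of degree four with inflows $y_1,\ldots,y_4$, let
$$P_w(\phi)=(y_1+y_2)(y_1+y_3)(y_2+y_3)\in\ZZ.$$
If the lift of $\phi$ is conserved at $w$, then the inflows form two pairs of opposite values, and $P_w(\phi)=0$.
Otherwise, they are a permutation of $\pm(1,1,1,0)$, and $P_w(\phi)\neq 0$. The vectors $(P_w(\phi))_w$ for $\phi\in K$
span a space of dimension at most $\binom{s+2}{3}$, since their coordinates are cubic forms on $K$.
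For each irregular component $T$, one of $p$ and $q$ gives such a vector whose support consists of one or two neighbors of $T$.
Choosing a basis among these vectors, we see that the union of their supports has size at most $2\binom{s+2}{3}$.
Each vertex of this union is adjacent to at most four components, and thus at most $8\binom{s+2}{3}$ components are irregular.
\end{proof}

\section{From equations to graphs}

We now turn to the construction, which is easier to describe in terms of equations. A \emph{system} consists of variables and of equations of the form
$v_1+v_2-v_3-v_4=0$. The signs of the occurrences of the variables are a part of the data. We require that the incidence graph of
variables and equations is connected and that each variable is assigned one of the following types.
\begin{itemize}
\item A \emph{short} variable has one positive and one negative occurrence.
\item A \emph{cross} variable has two positive and two negative occurrences.
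\item A \emph{long} variable has occurrences numbered $0,\ldots,N$ for some $N$, with alternating signs.
\item A \emph{terminal} has arbitrary occurrences.
\end{itemize}
A \emph{solution} gives each variable a value in $\{0,1\}$ so that all equations hold. A \emph{near-solution} at a non-terminal variable $v$ is defined in the same way,
except that each occurrence of $v$ gets its own value in $\{0,1,2\}$; these values form its \emph{pattern}.
The \emph{required patterns} are the following ones.
\begin{itemize}
\item For a short variable, the pattern $(2,2)$.
\item For a cross variable, the four patterns with $2$ on one occurrence, $0$ on the other occurrence of the same sign, and $1$ on the remaining two.
In addition, one pattern (of our choice) in which the two occurrences of each sign get $0$ and $1$ in some order.
\item For a long variable, the pattern $(0,\ldots,0,2,1,\ldots,1)$ with $2$ in position $h$, for $1\le h\le N$; and the pattern with $1$ in positions $h$ and $h+1$
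and $0$ elsewhere, for $1\le h<N$.
\end{itemize}
A \emph{test} for the system is a nondeterministic Boolean circuit (with gates of fan-in at most two) that reads the values of the terminals, rejects every solution, and for
each non-terminal variable and each of its required patterns, accepts some near-solution with this pattern.

\begin{lem}\label{lem-graph}
Suppose that a system has $M$ equations, at most $M+B$ variables, at most $B$ long variables, at most $B$ occurrences of terminals, and a test of size at most $B$.
Then there is a critical graph with $n$ vertices and $m$ edges such that $M-O(B)\le n\le 5M+O(B)$ and $3m-5n\le O(B)$.
\end{lem}
\begin{proof}
We first encode the test in the standard way by $O(B)$ \emph{clauses}, each stating that three literals are not all equal.
Add a terminal $o$, and a terminal for each gate and each nondeterministic input. When $o=0$, the clauses $(a,\bar c,o)$, $(b,\bar c,o)$, and $(a,b,\bar c)$
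say that $c=a\wedge b$, and the clause $(c,c,o)$ says that $c=1$. Hence, we can choose the clauses so that they can be satisfied with $o=0$ exactly when the test accepts.
We regard a literal as a negative occurrence if it is negated, and as a positive one otherwise.

The graph $G$ has a vertex for each equation, a vertex for each clause, and an \emph{apex} joined to each clause by an edge.
A short variable becomes an edge, directed from the equation with its negative occurrence to the one with its positive occurrence.
Any other variable becomes a path whose vertices are alternately positive and negative. We bring each of these vertices to degree three by
adding edges called \emph{legs}. For each occurrence, one leg joins a vertex of the same sign to the corresponding equation or clause, and the remaining legs go to the apex.
The path has two vertices for a cross variable, and $2c$ vertices for a terminal with $c$ occurrences. For a long variable, it has vertices $0,\ldots,N$, where
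vertex $h$ serves occurrence $h$. All edges are directed away from positive vertices and towards negative ones. The graph $G$ is connected.

Let a value $t\in\{0,1,2\}$ on an edge stand for the flow $2t-1\in\ZZ$, so that $2$ stands for zero flow. Flow is conserved at a vertex of a path exactly when the
three values are all equal or all different, and at an equation exactly when the equation holds modulo $3$. For values in $\{0,1\}$, the latter means that it holds
in the integers. For such values, the flow forced on the edge from a clause to the apex is non-zero exactly when the clause is satisfied. Conservation at the apex
follows from conservation at all other vertices.

A nowhere-zero flow in $G$, negated if necessary so that $o=0$, would thus give a solution accepted by the test. Hence, $G$ has no nowhere-zero flow.
On the other hand, an accepted near-solution with a required pattern gives a flow with exactly one zero. Indeed, for a cross variable, we give the edge of its
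path the value $1$ for the first four patterns and $2$ for the last one. For a long variable, extend its path by the two legs going to the apex.
For the first kind of pattern, give the edges of this path the value $0$ before vertex $h$ and $1$ after it. For the second kind, give them $2$ between $h$ and $h+1$,
and $0$ elsewhere. It follows that all but $O(B)$ edges of $G$ are essential.

A variable with $c$ legs accounts for $c-2$ vertices and $2c-3$ edges; for short variables, this holds with $c=2$.
Thus, it contributes $c+1$ to $3|E(G)|-5|V(G)|$. There are $4M+O(B)$ legs in total, and so $M\le|V(G)|\le 5M+O(B)$ and
$$3|E(G)|-5|V(G)|\le 4M+M-5M+O(B)=O(B).$$
Now keep contracting edges for as long as this is possible without creating a graph with a nowhere-zero flow. The final graph is critical.
No essential edge of $G$ gets contracted, and thus there are $O(B)$ steps. Each of them removes at most one vertex and increases $3|E|-5|V|$ by at most two.
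\end{proof}

\section{Two networks}

A \emph{network} is a directed graph whose vertices are \emph{pins}, of degree one, and \emph{forks} and \emph{adders}, with two incoming and two outgoing arcs each.
Some pairwise disjoint arcs, each going from an adder to a fork, are \emph{tight}, and all other arcs are \emph{wires}.
A \emph{port} is an incidence of a wire with an adder. The \emph{nodes} of the network are its pins, forks, and ports. Thus, each wire $e$ leads from a node $e^-$ to a node $e^+$.
Each adder has two \emph{input} nodes and two \emph{output} nodes, where the output corresponding to a tight arc is the fork at its head. Note that no node belongs to two adders.

A \emph{signal} is an integer-valued function $z$ on the nodes such that at each adder, the inputs have the same sum as the outputs. It is \emph{binary} if its values are in $\{0,1\}$;
in this case, $1-z$ is a binary signal as well. The \emph{jump} of $z$ on a wire $e$ is $z(e^+)-z(e^-)$, and if the jump is zero, we speak of the value of the wire.
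A signal is \emph{steady} if all jumps are zero. A \emph{break} at a wire $e$ is a binary signal with jump $1$ on $e$ and $0$ on the other wires.
A \emph{split signal} at a fork $v$ is defined like a steady signal, except that $v$ has a separate value on each of its four arcs, and all values must be in $\{-1,0,1\}$.

Fix an integer $\beta\ge2$, and call the pairs $(a,b)\in\{1,\ldots,\beta\}^2$ \emph{cells}. We define two networks, each with one \emph{marked} wire for each cell.
We present them as arc-disjoint unions of directed cycles and paths. Each path is understood to have an additional pin at either end.

The network $\CC$ has forks $S_{ab}$, $U_a$, $Y_a$, $W_a$ and adders $G_{ab}$, $H_a$, $H'_a$, $H''_a$. It consists of the paths
$$Y_1\ldots Y_\beta,\qquad W_1\ldots W_\beta,\qquad H'_1\ldots H'_\beta,\qquad H''_1\ldots H''_\beta$$
and, for all $a$ and $b$, of the cycles
$$S_{a1}\ldots S_{a\beta}U_aH'_a,\qquad W_aG_{a1}\ldots G_{a\beta}H_a,\qquad Y_aH''_aU_aH_a,\qquad S_{ab}G_{ab}.$$
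The arc from $S_{ab}$ to $G_{ab}$ is the marked wire of the cell $(a,b)$, and the arcs from $G_{ab}$ to $S_{ab}$ are the tight ones.
We call the set $\{S_{a1},\ldots,S_{a\beta},U_a\}$ the $a$-th \emph{block}, and the cycle through $W_a$ the $a$-th \emph{counter}.

The network $\RR$ has forks $X_{ab}$, $X'_{ab}$, $V_{ab}$ and adders $P_{ab}$, $Q_{ab}$, $Q'_{ab}$. It consists of one path through all forks $V_{ab}$ and,
for all $a$ and $b$, of the paths
$$X_{a1}\ldots X_{a\beta},\qquad X'_{1b}\ldots X'_{\beta b},\qquad Q_{a1}Q'_{a1}\ldots Q_{a\beta}Q'_{a\beta}$$
and the cycles
$$X_{ab}P_{ab}Q_{ab},\qquad X'_{ab}P_{ab}V_{ab}Q'_{ab}.$$
The arc from $P_{ab}$ to $Q_{ab}$ is the marked wire of the cell $(a,b)$, and no arc is tight.

In both networks, the paths consisting of adders are called \emph{drains}. A signal or a split signal is \emph{visible} if the two pins of some path have different values.
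The sum of the jumps of a signal equals the sum of its values on the last pins of the paths minus the sum on the first pins. Hence, every signal with exactly one non-zero jump is visible.

\begin{lem}\label{lem-net}
Both $\CC$ and $\RR$ have the following properties.
\begin{itemize}
\item[(a)] No steady signal is visible. The value of a steady signal at each node is a fixed signed sum of its values at up to three first pins.
\item[(b)] For each adder, some steady binary signal is not constant on its four nodes.
\item[(c)] There is a break at each wire.
\item[(d)] Let $v$ be a fork. For each arc $\alpha$ at $v$, there is a visible split signal at $v$ with $1$ on $\alpha$, with $-1$ on the other arc of the same direction, and with $0$
on the remaining two. If $\alpha$ is tight, it can be chosen to vanish at a node of the adder incident with $\alpha$.
There is also a visible split signal at $v$ with $-1$ on one incoming and one outgoing arc and with $0$ on the other two.
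\end{itemize}
\end{lem}
\begin{proof}
In a steady signal in $\CC$, each block is constant, and thus so is each counter. The adder $H_a$ then forces $U_a$ and $Y_a$ to agree.
Hence, the steady signals are obtained by choosing one value for each drain, one for the path through $W_1$ together with all counters, and one for everything else.
In a steady signal in $\RR$, each path of forks is constant. If $X_{ab}$, $X'_{ab}$, and $V_{ab}$ have values $y$, $y'$, and $y''$, then the marked wire has value $y+y'-y''$,
and the drain has values $t$, $t+y'-y''$, and $t$ before, between, and after $Q_{ab}$ and $Q'_{ab}$, where $t$ is the value of its first pin. The values of the first pins are arbitrary.
This gives (a) and (b).

In the rest of the proof, we do not list the values determined by wires with zero jump. We also omit a drain when the cycles crossing it
keep their value at each of its adders, except for at most one adder where the value changes by $\pm1$. Such a drain can always be filled in with zeros and ones.

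For (c), let $e$ be a wire, and give $0$ to $e^-$ and $1$ to $e^+$. If $e$ is on a drain, give $0$ to all nodes off this drain.
If $e$ is on a cycle and has a port at an adder of a drain, give all nodes off the drains, except for this port, the value of the other end of $e$.
The remaining wires of $\CC$ are handled as follows.
\begin{itemize}
\item If $e$ is on one of the two paths of forks, give $0$ to the other one. For each $a$, give the $a$-th block the value of $Y_a$ and the $a$-th counter the value of $W_a$.
\item If $e$ leads from $S_{ab}$ to the next fork of its block, give $0$ to $S_{a1},\ldots,S_{ab}$, and give $1$ to all other forks and to all counters.
\item Otherwise, $e$ is incident with $H_a$ or $G_{ab}$ for some $a$ and $b$. Give $0$ to the $a$-th block, and $1$ to the other blocks and to $Y_1,\ldots,Y_\beta$.
If $e$ leads from $H_a$ to $W_a$, give $1$ to all other wires of the counters. If not, give them $0$, except that when $e$ enters $G_{ab}$, the part of the counter
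from $G_{ab}$ to $H_a$ gets $1$.
\end{itemize}
The remaining wires of $\RR$ are handled as follows, using the formulas from the first paragraph in each cell whose cycles do not contain $e$.
\begin{itemize}
\item If $e$ is on a path through $X_{ab}$ or $X'_{ab}$, give $0$ to the forks off this path and start all drains with $0$.
\item If $e$ is on the path through $V_{11}$, give $1$ to all forks $X_{ab}$ and $0$ to all forks $X'_{ab}$, and start all drains with $1$.
\item If $e$ enters $P_{ab}$, give $0$ to all forks. If $e$ leads from $P_{ab}$ to $V_{ab}$, give $0$ to all forks of the form $X_{a'b'}$ and $1$ to all other forks.
In both cases, the marked wire of the cell $(a,b)$ gets $1$ and the other marked wires get $0$.
\end{itemize}

For (d), let the \emph{main line} of $v$ be the path containing $v$, or the cycle through $H'_a$ if $v$ is in the $a$-th block.
A split signal with different values on the two arcs of the main line at $v$ is visible. This is clear for a path. In the case of a cycle, the
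drain through $H'_a$ changes its value at $H'_a$ and nowhere else. All split signals below have this property.

For a wire $e$ at $v$, take a break $z$ at $e$, and choose the one of $z$ and $1-z$ which vanishes at $v$. Changing the value of $v$ on the arc $e$ to $1$ gives a split signal $z_e$
with values in $\{0,1\}$. If $e$ and $e'$ are wires of the same direction at $v$, then $z_e-z_{e'}$ is as required for $\alpha=e$. For the last claim of (d), use $z_e+z_{e'}-1$, where $e$
enters $v$ along the main line and $e'$ leaves $v$ off the main line; neither of these arcs is tight.

This leaves the two arcs entering $v=S_{ab}$. Give $v$ the value $1$ on the tight arc, $-1$ on the other incoming arc, and $0$ on the outgoing arcs.
Give $-1$ to $S_{a1},\ldots,S_{a,b-1}$, to all other blocks, to $Y_1,\ldots,Y_\beta$, and to the part of the $a$-th counter from $G_{ab}$ to $H_a$.
Give $0$ to the remaining forks and wires of the counters. The adder $G_{ab}$ has inputs $0,0$ and outputs $1,-1$, and $H_a$ has inputs $-1,0$ and outputs $0,-1$.
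This is a split signal as required for the tight arc, and its negation serves for the other incoming arc.
\end{proof}

The next lemma is the reason for the choice of the two networks. It will ensure that a disturbed row and a disturbed column meet in only one of the grids.

\begin{lem}\label{lem-cross}
Consider a cell $(a,b)$ and signs $\sigma,\tau\in\{-1,1\}$. There are binary signals $C$ in $\CC$ and $R$ in $\RR$ whose only non-zero jumps are $\sigma$ and $\tau$, respectively,
on the marked wires of $(a,b)$, such that for every other cell, at least one of its two marked wires has value $0$.
\end{lem}
\begin{proof}
Let the \emph{support} of such a signal be the set of cells other than $(a,b)$ whose marked wire has value $1$.
The break constructed above for the marked wire of $\CC$ has support $\{(a',b'):a'\neq a\}$. We let $C$ be this break if $\sigma=1$, and its complement if $\sigma=-1$.

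If $\tau=1$, let $R$ be the break constructed above for the marked wire of $\RR$; its support is empty. If $\tau=-1$, give $1$ to the path through $X_{ab}$ when $\sigma=1$ and
to the path through $X'_{ab}$ when $\sigma=-1$, and give $0$ to all other forks. Let the marked wire of $(a,b)$ jump from $1$ to $0$. The drain through $Q_{ab}$ starts with $1$ and
drops to $0$ at $Q_{ab}$ or at $Q'_{ab}$, and the other drains start with $0$. The support of $R$ consists of cells of the form $(a,b')$ when $\sigma=1$, and of the form $(a',b)$ when $\sigma=-1$.
In each case, the two supports are disjoint.
\end{proof}

\section{The system}

Let $J=\beta^2$ and $L=\beta$. We take copies $0,\ldots,J$ of $\CC$ and copies $0,\ldots,L$ of $\RR$. For each node $v$ of either network and each copy $j$ of this network, we introduce a variable $v_j$.
For each wire $e$, we introduce two variables $r_e^-$ and $r_e^+$, common to all copies, and we write
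$$D_j^-(e)=(-1)^j(e^-_j-r_e^-),\qquad D_j^+(e)=(-1)^j(e^+_j-r_e^+).$$
In copy $j$, an adder with inputs $u,u'$ and outputs $v,v'$ gives the equation $(-1)^j(v_j+v'_j-u_j-u'_j)=0$. A wire $e$ gives the equation
\begin{equation}\label{eq-wire}
D_j^+(e)-D_j^-(e)=0,
\end{equation}
unless $e$ is marked and $j\ge1$.

Each cell has its own \emph{grid} of variables $T_{i,j}$ for $0\le i\le L$ and $0\le j\le J$. The grid has the equations
\begin{equation}\label{eq-grid}
T_{i,j}-T_{i-1,j}-T_{i,j-1}+T_{i-1,j-1}=0
\end{equation}
for $0\le i\le L+1$ and $0\le j\le J+1$, except for the four pairs $(i,j)\in\{0,L+1\}\times\{0,J+1\}$. The terms with indices out of range come in pairs, which are to be read as follows.
If $e$ and $f$ are the marked wires of the cell in $\CC$ and in $\RR$, then
\begin{equation}\label{eq-side}
\begin{aligned}
T_{-1,j}-T_{-1,j-1}&=D_j^-(e),&\qquad T_{L+1,j}-T_{L+1,j-1}&=D_j^+(e),\\
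T_{i,-1}-T_{i-1,-1}&=D_i^-(f),& T_{i,J+1}-T_{i-1,J+1}&=D_i^+(f).
\end{aligned}
\end{equation}
Summing \eqref{eq-grid} over $i$ or over $j$ gives the omitted equations \eqref{eq-wire} for $e$ and for $f$.

The terminals are the variables of the pins in all copies, the variables of all nodes in the two copies numbered $0$, and the four corners of each grid.
The variables $r_e^\pm$ are long, with occurrence $j$ in $D_j^\pm(e)$. The remaining variables of ports are short. The remaining variables of grids and of forks are cross variables;
for a fork in copy $j$, the incoming arcs give the two occurrences of sign $(-1)^j$. We denote the resulting system by $\Sigma_\beta$.

\begin{obs}\label{obs-count}
The system $\Sigma_\beta$ has $\Theta(\beta^5)$ equations, and the number of variables exceeds the number of equations by $O(\beta^2)$.
It has $O(\beta^2)$ long variables and $O(\beta^2)$ occurrences of terminals.
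\end{obs}
\begin{proof}
Each network has size $O(\beta^2)$ and has the same number $A$ of forks as of adders. If it has $c$ paths and $t$ tight arcs, then it has $5A-t+2c$ nodes and $4A-t+c$ wires.
Hence, the number of nodes exceeds the number of wires and adders by $c$. We have $c=4$ for each of the $J+1$ copies of $\CC$, and $c=3\beta+1$ for each of the $L+1$ copies of $\RR$.
Each grid has $(L+1)(J+1)$ variables and $LJ+2L+2J$ equations, which replace $L+J$ equations of wires; so it increases the difference by one. The claims follow.
\end{proof}

\begin{lem}\label{lem-test}
The system $\Sigma_\beta$ has a test of size $O(\beta^2)$.
\end{lem}
\begin{proof}
Let $\xi_j$ denote the values of the nodes in copy $j$. The test guesses one of the networks and an index $j\ge1$, and selects the values of $\xi_j-\xi_0$ on the pins.
It accepts if they differ on the two pins of some path. It also computes the steady signal $z$ that agrees with them on the first pins, and accepts if $\xi_0+z$ has value $2$ at some node.
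There are $O(\beta^2)$ pins in all copies together, and by Lemma~\ref{lem-net}(a), each node needs a circuit of bounded size. Hence, the test has size $O(\beta^2)$.
In a solution, \eqref{eq-wire} holds for all wires and copies. Thus, $\xi_j-\xi_0$ is steady, it is equal to $z$, and the test rejects.

It remains to find the near-solutions. For the variables of the networks, we use the following remark.
\begin{itemize}
\item[($\star$)] Suppose that values are given in one network so that the equations of adders hold and \eqref{eq-wire} holds for all wires and copies.
Suppose also that for each marked wire $e$, the sequence $(-1)^jD_j^\pm(e)$ is zero outside an interval of indices $j$, and is constantly $1$ or constantly $-1$ on it.
Then the values extend to the whole system.
\end{itemize}
Indeed, say that the network is $\CC$, the case of $\RR$ being symmetric. Give $0$ to all variables of $\RR$. The non-zero terms $D_j^\pm(e)$ alternate in sign, and thus
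we can choose $T_{i,j}\in\{0,1\}$ independent of $i$ so that $T_{i,j}-T_{i,j-1}=D_j^\pm(e)$.

\medskip\noindent\emph{Ports and forks.} Consider a variable $v_j$ with $j\ge 1$. We choose a binary signal $\rho$ and a steady or split signal $z$.
We let $r_e^\pm=\rho(e^\pm)$ for all wires $e$, and we use $\rho+z$ in copy $j$ and $\rho$ in all other copies. By ($\star$), this gives a near-solution,
provided that $\rho+z$ has values in $\{0,1\}$ on the nodes other than $v$.

If $v$ is a port, let $z$ be given by Lemma~\ref{lem-net}(b) for its adder, complemented if necessary so that $z(v)=1$. There is a node $v'$ with $z(v')=0$ on the opposite side of the adder.
Let $\rho$ be the indicator of $\{v,v'\}$. Then $v_j$ gets the value $2$, and the test accepts.

If $v$ is a fork, let $z$ be one of the five split signals from Lemma~\ref{lem-net}(d). We prescribe $\rho(v)=1$, and $\rho(u)=(1-z(u))/2$ for each node $u\ne v$ with $z(u)\neq0$.
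This gives the five required patterns, and the test accepts since $z$ is visible. We need to check that $\rho$ can be completed to a binary signal, which can be done for each adder separately.
At an adder, $z$ is non-zero on zero, two, or four nodes. If there are four, then none of them is $v$ with value $1$, and $\rho=(1-z)/2$ satisfies the condition of the adder.
Any prescription on at most two nodes of an adder can be completed. The only other possibility is that $v$ is an output with value $0$ and $z$ is non-zero on two further nodes.
If these are the inputs, their prescribed values are $0$ and $1$, and we give $0$ to the last node. Otherwise, their prescribed values are equal, and we give $1$ to the last node.

\medskip\noindent\emph{Long variables.} Let $\{r,\bar r\}=\{r_e^-,r_e^+\}$, where $r$ is the variable under consideration. Let $z$ be a break at $e$ or its complement, chosen to have value $1$
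at the end of $e$ corresponding to $r$. Give $0$ to the long variables of all other wires.

For the pattern with $2$ in position $h$, let $\bar r=1$, and use $1-z$ in the copies before $h$, $z$ in copy $h$, and $0$ in the later copies.
Then \eqref{eq-wire} holds everywhere, and $(-1)^jD_j^\pm(e)$ is $0$ for $j<h$ and $-1$ for $j\ge h$. For any other wire, the corresponding sequence is the indicator of $\{0,\ldots,h-1\}$ or of $\{h\}$.
For the pattern with $1$ in positions $h$ and $h+1$, let $\bar r=0$, and use $z$ in these two copies and $0$ in the others. In both cases, ($\star$) applies.
The test accepts, since $\xi_h-\xi_0$ has exactly one non-zero jump.

\medskip\noindent\emph{Grids.} Consider a variable $T_{i,j}$ that is not a corner, and let $C$ and $R$ be given by Lemma~\ref{lem-cross} for its cell.
Give all variables of $\CC$, including the long ones, the value $0$ if $j$ is even and $1$ if $j$ is odd. Then add $(-1)^jC$ in each copy with index in $\{j,j+1\}\cap\{1,\ldots,J\}$.
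There is at least one such copy, and thus the test accepts. Writing $[\,\cdot\,]$ for the truth value of a condition, for each wire $e$ and for $1\le j'\le J$ we have
$$D_{j'}^\pm(e)=C(e^\pm)\bigl([j'=j]-[j'-1=j]\bigr).$$
Do the same in $\RR$, using $i$ and $R$. In the grid of any other cell, with marked wires $e$ and $f$, let
$$T_{i',j'}=C(e^-)[j'=j]+R(f^-)[i'=i].$$
This satisfies \eqref{eq-grid} and \eqref{eq-side}, and the values are in $\{0,1\}$ since $C(e^-)R(f^-)=0$.

Finally, let $e$ and $f$ be the marked wires of the cell of $T_{i,j}$. In its grid, let
$$T_{i',j}=\begin{cases}C(e^-)&\text{if $i'<i$,}\\ C(e^+)&\text{if $i'>i$,}\end{cases}\qquad\qquad
T_{i,j'}=\begin{cases}R(f^-)&\text{if $j'<j$,}\\ R(f^+)&\text{if $j'>j$,}\end{cases}$$
and let $T_{i',j'}=0$ if $i'\neq i$ and $j'\neq j$. When applied to the indices out of range, these formulas agree with \eqref{eq-side}.
Hence, all equations that do not contain $T_{i,j}$ hold. The other four hold if the positive occurrences of $T_{i,j}$ get the values
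$C(e^-)+R(f^-)$ and $C(e^+)+R(f^+)$, and the negative ones get $C(e^-)+R(f^+)$ and $C(e^+)+R(f^-)$.
The four choices of $\sigma$ and $\tau$ give the four required patterns containing the value $2$. The same construction with $R$ replaced by the zero signal gives the fifth one.
\end{proof}

\section{Proofs}

The lower bound follows since the components of the forest have about two vertices on average, so that the large ones are controlled by the small ones.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $k=3|E(F)|-5n$; the claim is equivalent to $n\le 8(k+2)^3$. If $F$ is a wheel, then $n\ge6$ and $k=n-6$, and this holds. Otherwise, we use the notation of Section~1.
Let $n'=n-n_3$. Since $2m=3n_3+4n'+x$, we have $2k=2n'-n_3+3x$, and in particular $n\le\tfrac32n_3+k$.
An $i$-vertex component of the forest sends $i+2$ edges to the vertices of degree at least four. Summing the degrees of these vertices, we get
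$$\sum_{i\ge0}(i+2)t_i=4n'+x=2n_3+4k-5x.$$
As $n_3=\sum_i it_i$, this gives $\sum_{i\ge0}(i-2)t_i=5x-4k\le k$. Since $i\le3(i-2)$ for $i\ge3$, it follows that
$$n_3\le t_1+2t_2+3(2t_0+t_1+k).$$
By Lemmas~\ref{lem-t01} and~\ref{lem-t2},
\begin{align*}
n&\le 9t_0+6t_1+3t_2+\tfrac{11}{2}k\le 33\binom{s+2}{3}+12\binom{s+1}{2}+9+\tfrac{11}{2}(s-1)\\
&=\tfrac12(11s^3+45s^2+45s+7)\le 8(s+1)^3=8(k+2)^3.\qedhere
\end{align*}
\end{proof}

To obtain the upper bound for every number of vertices, we combine our graphs using the $2$-sum operation of Li et al.~\cite{li}.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
By Observation~\ref{obs-count} and Lemmas~\ref{lem-graph} and~\ref{lem-test}, for every sufficiently large $\beta$ there is a critical graph $F_\beta$ with $\Theta(\beta^5)$ vertices such that
$3|E(F_\beta)|-5|V(F_\beta)|\le O(\beta^2)$.

Let $G$ be obtained from disjoint critical graphs $G_1$ and $G_2$ by identifying an edge of $G_1$ with an edge of $G_2$, forming a single edge $e$. Then $G$ is critical.
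Indeed, a nowhere-zero flow in $G$ would restrict to a function on $G_i-e$ that extends to a flow in $G_i$, necessarily with zero on $e$.
Both restrictions would thus be flows, forcing the value zero on $e$ in $G$. Moreover, a flow in $G_i$ vanishing exactly on an edge $e'$, added to a flow in $G_{3-i}$ vanishing exactly on $e$,
shows that $e'$ is essential in $G$.

Critical graphs exist for all $n\ge6$; an example is $K_{3,n-3}$ with an edge added inside a part of size three~\cite{li}. Let $k(n)=3\ell(n)-5n$.
The previous paragraph shows that
$$k(n_1+n_2-2)\le k(n_1)+k(n_2)+7.$$
There is a constant $\delta>0$ such that for every sufficiently large $n$, we can choose $\beta$ so that $n_1=|V(F_\beta)|$ satisfies $\delta n+2\le n_1\le n-4$.
Then $n_2=n-n_1+2$ satisfies $6\le n_2\le(1-\delta)n$, and $k(n)\le k(n_2)+O(n^{2/5})$. Iterating this inequality and summing the resulting geometric series, we conclude that $k(n)=O(n^{2/5})$.
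\end{proof}

\end{document}
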